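\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ar}{\mathsf{a}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sump}{\sideset{}{'}\sum}

\begin{document}

\title{Thin elastic plates supported over many small areas.\\ Optimality of the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isotropic elastic plate of thickness $h$ is clamped at its edge and at $N$ areas of diameter $O(h)$, whose positions are chosen to minimize the compliance under a transverse load $g$. We solve this location problem to leading order in the whole range $N\to\infty$, $Nh^2\to0$, and also for the Kirchhoff plate with point supports. The minimal compliance is equivalent to $\mathbf{c}\,\mathbf{D}^{-1}N^{-2}(\int|g|^{2/3})^3$, where $\mathbf{D}$ is the rescaled bending stiffness and $\mathbf{c}=0.0037107\ldots$ is the constant of the triangular lattice. In every almost optimal design, all but $o(N)$ supports locally form such a lattice, with density proportional to $|g|^{2/3}$. The same argument gives the sharp constant for cubature formulas with free nodes and free real weights in the planar Sobolev space $L_2^{(2)}$. We use the recently constructed sharp Gaussian minorants of the triangular lattice. They apply only to positive weights, while the reactions of the supports may have either sign. The main step is a weighted inequality by which negative reactions are removed one at a time without loss in the constant.
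\end{abstract}

\section{Introduction}\label{s1}

\subsection{Motivation}\label{s1.1}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain. The plate
\begin{equation}
\Omega_h=\{x=(y,z):\ y\in\omega,\ |z|<h/2\} \label{1.1}
\end{equation}
is fixed at its lateral side and at the small parts
\begin{equation}
\theta_h^j=\{(y,-h/2):\ y\in\omega,\ h^{-1}(y-y^j)\in\theta\},\qquad y^j\in X, \label{1.2}
\end{equation}
of its lower base. Here $\theta$ is a bounded planar domain containing the origin, and $X\subset\omega$ consists of at most $N$ points. We ask which set $X$ makes the plate stiffest under a given transverse load $g$.

Buttazzo, Cardone and Nazarov \cite{BCN1,BCN2} analyzed the boundary layer at such a support and justified the limit model, which is the Kirchhoff plate with the Sobolev conditions $w(y^j)=0$. The optimal location of a given number of points in that model was studied by Buttazzo and Nazarov \cite{BuNa}; see \cite{LePa} for supports along connected sets. For a membrane fixed on many small discs, Buttazzo, Santambrogio and Varchon \cite{BSV} found the limit of the location problem in terms of an implicit cell function and conjectured a hexagonal pattern. Patterns of this kind have been established in several problems of a geometric or second-order nature, cf. \cite{FT,BoCr,BrBu}.

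We prove that, for $N\to\infty$ and $Nh^2\to0$, the compliance $\C_h(X)$ defined in Section \ref{s1.2} obeys
\begin{equation}
\inf_{\#X\le N}\C_h(X)=\frac{\mathbf{c}+o(1)}{\mathbf{D}N^2}\Big(\int_\omega|g|^{2/3}dy\Big)^3,\qquad
\mathbf{c}=\frac{3Z}{64\pi^4}, \label{1.3}
\end{equation}
where
\[
Z=\sum_{(m,n)\in\mathbb{Z}^2\setminus\{0\}}(m^2+mn+n^2)^{-2}=7.71114\ldots
\]
(Theorem \ref{thA}). The condition $Nh^2\to0$ says that the plate is thin compared with the mean distance between the supports. The competing sets are arbitrary, and the areas (\ref{1.2}) may even overlap. We also prove that all almost optimal sets are locally triangular lattices (Theorem \ref{thB}). For a periodic Kirchhoff plate under uniform load the lower bound holds for every $N$, and only the triangular lattice attains it (Theorem \ref{thP}).

The Kirchhoff problem is dual to a classical problem of numerical integration. Its compliance is the squared error of the best cubature formula with nodes $X$, and the weights of that formula are the reactions of the supports. Sobolev \cite{So,SoVa} expressed the leading term of the error of lattice formulas through the Epstein zeta function, which among planar lattices is least for the triangular one \cite{Ra}. Corollary \ref{corS} shows that, for smoothness two, no choice of nodes and real weights is asymptotically better.

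For particles of equal mass, the comparison with all configurations became possible in 2026. The preprints \cite{OA1,OA2} construct sharp auxiliary functions for the linear programming bound of Cohn and Kumar \cite{CoKu} and so prove the universal optimality of the triangular lattice. Uniqueness and rigidity results followed in \cite{FaPe,MuSi}. We rely on that computer-assisted construction, in the form of Proposition \ref{prOA}.

The linear programming argument discards terms $a_ia_jq(y^i-y^j)$ with $q\ge0$. This is legitimate for nonnegative weights $a_j$. A clamped area, however, can pull as well as push, and two neighboring supports can exert a couple made of very large opposite forces. To our knowledge, no sharp planar bound covering such weights was available. Positivity of optimal weights is known in one dimension through total positivity, see \cite{KKS} and its references, while the Schur product method of \cite{HKNV} allows signed weights but was developed for a different purpose.

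Our remedy has two parts. First, we flatten the symbol $|\xi|^{-4}$ at low frequencies, in a way that keeps the sharp bound for positive weights. Second, we show that for the modified energy a point with negative weight always contributes less than a point of the triangular lattice does, wherever the other points are. Such a point can therefore be deleted. The second part is an estimate in the spirit of Agmon's method of weights \cite{Ag}. It reduces to one-dimensional inequalities, all of which can be checked by hand.

\subsection{Formulation of the problem}\label{s1.2}

The material is isotropic, with Lam\'e constants $\lambda\ge0$ and $\mu>0$. For a displacement $v$ with strain tensor $\varepsilon(v)$ we put
\[
\E(v)=\int_{\Omega_h}\big(2\mu|\varepsilon(v)|^2+\lambda(\operatorname{tr}\varepsilon(v))^2\big)dx .
\]
The volume force is $h^{1/2}g(y)e_3$, which is the scaling of \cite{BCN2}. We assume that $g\in C(\overline\omega)$ and $g\not\equiv0$; the load may change sign. The compliance, that is, the work of this force on the equilibrium displacement, equals
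\begin{equation}
\C_h(X)=\max_v\Big(2h^{1/2}\int_{\Omega_h}gv_3\,dx-\E(v)\Big). \label{1.4}
\end{equation}
The maximum is taken over $v\in H^1(\Omega_h)^3$ vanishing on the lateral side and on the sets (\ref{1.2}). We let the value $h=0$ stand for the Kirchhoff model:
\begin{equation}
\C_0(X)=\max\Big\{\int_\omega\big(2gw-\mathbf{D}|\Delta w|^2\big)dy:\ w\in H_0^2(\omega),\ w|_X=0\Big\}, \label{1.5}
\end{equation}
where
\[
\mathbf{D}=\frac{2\mu+\lambda'}{12},\qquad \lambda'=\frac{2\lambda\mu}{\lambda+2\mu}.
\]
We also set
\begin{equation}
\G=\int_\omega|g|^{2/3}dy,\qquad \varrho=\G^{-1}|g|^{2/3}. \label{1.6}
\end{equation}
The norm of $L^2(\R^2)$ is written $\|\cdot\|$, the Fourier transform is $\widehat F(\xi)=\int F(y)e^{-i\xi\cdot y}dy$, and a prime on a lattice sum means that the origin is omitted. A set is $r$-separated if its points are at mutual distances at least $r$.

\subsection{Architecture of the paper}\label{s1.3}

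In \S\ref{s2} we introduce the modified energy and bound it from below by a nonnegative kernel. Negative weights are treated in \S\ref{s3}, which ends with a sharp inequality for finite sets and its periodic version. In \S\ref{s4} we pass to the plates (\ref{1.4}) and (\ref{1.5}), prove (\ref{1.3}), describe the almost optimal sets and draw the conclusion for cubature formulas.

\section{The energy of a system of point reactions}\label{s2}

\subsection{The lattice and the flattened symbol}\label{s2.1}

Let $\Lambda$ be a triangular lattice and $\Lambda^*=\{\xi:\xi\cdot\Lambda\subset2\pi\mathbb{Z}\}$. We fix the scale by
\begin{equation}
\sump_{\xi\in\Lambda^*}|\xi|^{-4}=2. \label{2.1}
\end{equation}
The six shortest vectors of $\Lambda^*$ then have $|\xi|^2=t_1=\sqrt{Z/2}=1.9635\ldots$, and all longer ones have $|\xi|^2\ge3t_1$. Let $d$ be the minimal distance in $\Lambda$ and $\ar=\sqrt3d^2/2=8\pi^2/(\sqrt3t_1)$ the area of its cell. We have
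\begin{equation}
\mathbf{c}=\frac2{\ar^2},\qquad \gamma:=\frac{16\pi}{\ar}=\frac{\sqrt{6Z}}\pi=2.165\ldots<\frac94. \label{2.2}
\end{equation}

The positive function
\[
\kappa(t)=2-t^2\quad(0\le t\le1),\qquad \kappa(t)=t^{-2}\quad(t\ge1)
\]
has a Lipschitz derivative and satisfies $\kappa(t)\le t^{-2}$. For a finitely supported real measure $\nu=\sum a_j\delta_{y^j}$ we define
\begin{equation}
\|\nu\|_\kappa^2=\frac1\pi\int_{\R^2}\kappa(|\xi|^2)|\widehat\nu(\xi)|^2d\xi=\sum_{i,j}a_ia_jk(y^i-y^j),\qquad \widehat k(\xi)=4\pi\kappa(|\xi|^2). \label{2.3}
\end{equation}
This is a positive definite quadratic form. For a finite set $X\subset\R^2$ let
\begin{equation}
M(X)=\max_{\operatorname{supp}\nu\subset X}\big(2\nu(\R^2)-\|\nu\|_\kappa^2\big),\qquad \df(X)=\#X-\gamma M(X). \label{2.4}
\end{equation}
The maximizer $\nu_X$ is determined by $k*\nu_X=1$ on $X$, and $M(X)=\|\nu_X\|^2_\kappa$. Our goal in \S\ref{s2} and \S\ref{s3} is to show that the deficit $\df(X)$ is nonnegative.

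\subsection{A nonnegative kernel below the energy}\label{s2.2}

Let $G_\alpha(y)=(4\pi\alpha)^{-1}e^{-|y|^2/4\alpha}$, so that $\widehat G_\alpha(\xi)=e^{-\alpha|\xi|^2}$. The following result is due to \cite{OA1,OA2}. Up to a dilation, it is stated in this form in \cite[Proposition 4.1]{FaPe}.

\begin{proposition}\label{prOA}
For every $\alpha>0$ there is a real radial Schwartz function $f_\alpha$ such that $f_\alpha\le G_\alpha$ and $\widehat f_\alpha\ge0$ in $\R^2$, while $f_\alpha=G_\alpha$ on $\Lambda\setminus\{0\}$ and $\widehat f_\alpha=0$ on $\Lambda^*\setminus\{0\}$.
\end{proposition}

No other property of these functions will be needed.

\begin{lemma}\label{lemq}
There is a continuous radial function $q\ge0$, with $q$ and $\widehat q$ integrable, such that
\[
4\pi q(0)=\gamma,\qquad q(y)>0\ \text{ for }|y|<d,\qquad \widehat q(\xi)\le\kappa(|\xi|^2).
\]
\end{lemma}

\textbf{Proof.} Put $q_\alpha=G_\alpha-f_\alpha$. The nonnegative functions $q_\alpha$ and $\widehat f_\alpha$ vanish together with their gradients on $\Lambda\setminus\{0\}$ and $\Lambda^*\setminus\{0\}$, respectively. We use the Poisson formula
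\[
\rho\,\ar\sum_{y\in\Lambda}F(\rho^{1/2}y)=\sum_{\xi\in\Lambda^*}\widehat F(\rho^{-1/2}\xi)
\]
and its derivative in $\rho$, both at $\rho=1$. The choices $F=q_\alpha$ and $F=f_\alpha$ give
\begin{gather}
\ar\,q_\alpha(0)=\sump_{\xi\in\Lambda^*}\alpha|\xi|^2e^{-\alpha|\xi|^2},\qquad
\widehat q_\alpha(0)=\sump_{\xi\in\Lambda^*}(\alpha|\xi|^2-1)e^{-\alpha|\xi|^2}, \label{2.5}\\
f_\alpha(0)=\sump_{y\in\Lambda}\Big(\frac{|y|^2}{4\alpha}-1\Big)G_\alpha(y). \label{2.6}
\end{gather}
The conditions of Proposition \ref{prOA} define a closed set of pairs $(\alpha,f)$ in the Polish space $(0,\infty)\times\mathcal{S}(\R^2)$. By the Jankov--von Neumann selection theorem we may take $f_\alpha$ Lebesgue measurable in $\alpha$. Set
\[
q=\int_0^\infty\alpha\,q_\alpha\,d\alpha .
\]
Formulas (\ref{2.1}) and (\ref{2.5}) yield $q(0)=4/\ar$ and $\int q\,dy=2$. Moreover,
\begin{equation}
\widehat q_\alpha(\xi)\le\min\{e^{-\alpha|\xi|^2},\widehat q_\alpha(0)\},\qquad \int\widehat q_\alpha\,d\xi\ge0. \label{2.7}
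\end{equation}
Bounding the minimum by the geometric mean, we get $\alpha\int|\widehat q_\alpha|d\xi\le4\pi\widehat q_\alpha(0)^{1/2}$. The right-hand side is bounded and decays exponentially as $\alpha\to\infty$. Hence $\widehat q$ is integrable and $q$ is continuous. Since $\widehat f_\alpha\ge0$, we also have $q_\alpha(y)\ge G_\alpha(y)-f_\alpha(0)$. By (\ref{2.6}), this is positive when $|y|<d$ and $\alpha$ is small, so $q(y)>0$.

Write $\widehat q(\xi)=Q(|\xi|^2)$. From (\ref{2.7}) we obtain $Q(t)\le t^{-2}$, and it remains to verify that $Q(t)\le2-t^2$ on $(0,1]$. Use the first bound in the minimum for $\alpha<3$ and the second for $\alpha>3$. With $E(x)=(1+x+x^2)e^{-x}$, which decreases for $x\ge1$, this gives
\begin{equation}
Q(t)\le\int_0^3\alpha e^{-\alpha t}d\alpha+\sump_{\xi\in\Lambda^*}|\xi|^{-4}E(3|\xi|^2)\le\frac{1-(1+3t)e^{-3t}}{t^2}+0.18, \label{2.8}
\end{equation}
because the sum is at most $1.56E(5.89)+0.45E(17)$. The last expression in (\ref{2.8}) is convex in $t$. It is less than $1.52<14/9$ at $t=2/3$ and less than $0.99$ at $t=1$. Thus it lies below the concave function $2-t^2$ on $[2/3,1]$.

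Next, $q\ge0$ and $1-\cos2x\le4(1-\cos x)$ imply
\begin{equation}
2-Q(t)\ge\tfrac14\big(2-Q(4t)\big). \label{2.9}
\end{equation}
On $[1/4,2/3]$ the right-hand side is at least $\frac12-\frac1{64t^2}\ge t^2$. The required bound therefore holds on $[1/4,1]$. By (\ref{2.9}) it passes from $4t\le1$ to $t$, and so it holds on $(0,1]$. $\blacksquare$

\medskip
In particular, for any real weights at distinct points,
\begin{equation}
\Big\|\sum_ja_j\delta_{y^j}\Big\|_\kappa^2\ge\gamma\sum_ja_j^2+4\pi\sum_{i\ne j}a_ia_jq(y^i-y^j). \label{2.10}
\end{equation}
This proves $\df(X)\ge0$ whenever $\nu_X\ge0$.

\section{Eliminating the negative reactions}\label{s3}

\subsection{A weighted identity}\label{s3.1}

In Sections \ref{s3.1}--\ref{s3.3}, $\sigma$ is a finitely supported real measure such that
\begin{equation}
k*\sigma=0\ \text{ on }\operatorname{supp}\sigma\setminus\{0\},\qquad (k*\sigma)(0)\ge0,\qquad\sigma(\R^2)=-1. \label{3.1}
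\end{equation}
We shall prove that $\|\sigma\|_\kappa^2>9/4$.

By the first condition, $\int\mathcal{P}\,(k*\sigma)\,d\sigma=\|\sigma\|_\kappa^2$ for any function $\mathcal{P}$ with $\mathcal{P}(0)=1$. We choose $\mathcal{P}(y)=1+|y|^2+\frac3{128}|y|^4$ and obtain
\[
\|\sigma\|_\kappa^2=\frac1\pi\operatorname{Re}\int_{\R^2}\kappa(|\xi|^2)\,\overline{\widehat\sigma}\,\Big(1-\Delta+\frac3{128}\Delta^2\Big)\widehat\sigma\,d\xi .
\]
All derivatives of $\widehat\sigma$ are bounded and $\kappa(|\xi|^2)\widehat\sigma\in W^{2,1}(\R^2)$, so we may integrate by parts twice. Expand $\widehat\sigma=\sum_n\varphi_n(t)e^{in\vartheta}$, where $t=|\xi|^2$ and $\vartheta$ is the polar angle. On the $n$th harmonic the Laplacian acts as $4\D_n$, with $\D_n=\partial_t\,t\,\partial_t-n^2/(4t)$. Hence
\begin{gather}
\|\sigma\|_\kappa^2=\sum_{n\in\mathbb{Z}}\big(I_n(\operatorname{Re}\varphi_n)+I_n(\operatorname{Im}\varphi_n)\big), \label{3.2}\\
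I_n(\varphi)=\int_0^\infty\Big(\Big(1+\frac{n^2}t\Big)\kappa\varphi^2+4t(\kappa\varphi)'\varphi'+\frac38\D_n(\kappa\varphi)\,\D_n\varphi\Big)dt.\nonumber
\end{gather}
The function $\varphi_0$ is real and smooth up to $t=0$. For $n\ne0$, both $\varphi_n$ and $t\varphi_n'$ are $O(t^{1/2})$ as $t\to0$.

Let $\varphi$ be one of the real functions in (\ref{3.2}), and put
\[
p=t\varphi',\qquad s=\varphi|_{t=1}.
\]
We write $I_n=I_n^-+I_n^+$ for the integrals over $(0,1)$ and $(1,\infty)$. We have $\D_n(\kappa\varphi)=\kappa\D_n\varphi+\Xi$, where $\Xi=-4t(p+\varphi)$ for $t<1$ and $\Xi=4t^{-3}(\varphi-p)$ for $t>1$. Consequently,
\begin{equation}
\D_n(\kappa\varphi)\,\D_n\varphi\ge-\Xi^2/(4\kappa). \label{3.3}
\end{equation}
For $t>1$ we pass to the variable $\tau=1/t$ and set $e=\varphi-p=\partial_\tau(\tau\varphi)$. Then (\ref{3.3}) gives
\[
I_n^+\ge\int_0^1\Big(\big(1+(n^2-4)\tau\big)\varphi^2+\big(4\tau-\tfrac32\tau^2\big)e^2\Big)d\tau .
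\]
Replace $\frac32$ by $2$ and subtract $\partial_\tau(R\tau^2\varphi^2)$ under the integral, where $R(\tau)$ is a polynomial. Since $\varphi$ is bounded, we arrive at
\begin{equation}
\begin{gathered}
I_n^+\ge R(1)s^2+\int_0^1F(\varphi,e)\,d\tau,\\
F(\varphi,e)=\big(1+(n^2-4)\tau-\tau^2R'\big)\varphi^2-2\tau R\,\varphi e+2\tau(2-\tau)e^2.
\end{gathered} \label{3.4}
\end{equation}

\subsection{The non-radial harmonics}\label{s3.2}

\begin{lemma}\label{lemN}
If $n\ne0$, then $I_n(\varphi)\ge0$.
\end{lemma}

\textbf{Proof.} Take $R=2(1-\tau)(2-\tau)$ in (\ref{3.4}). Then $R(1)=0$, and the minimum of $F$ with respect to $e$ is at least
\[
\big(1-3\tau+6\tau^2-4\tau^3-2\tau(1-\tau)^2(2-\tau)\big)\varphi^2=(1-\tau)\big((1-3\tau)^2+\tau^2(1-2\tau)\big)\varphi^2 .
\]
This is clearly nonnegative for $\tau\le1/2$. For $\tau\ge1/2$ it is nonnegative because $3\tau-1\ge\tau$. Thus $I_n^+\ge0$.

On $(0,1)$ we use (\ref{3.3}) and $\kappa\ge1$:
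\[
I_n^-\ge\int_0^1\Big(\Big(1+\frac1t\Big)\kappa\varphi^2+\frac{4\kappa}tp^2-8t\varphi p-\frac32t^2(p+\varphi)^2\Big)dt .
\]
Subtract $(4(1-t^3)\varphi^2)'$, whose integral is zero. The new integrand, multiplied by $t$, equals
\[
\big(8-4t^2-\tfrac32t^3\big)p^2-2\big(4+4t^2-\tfrac52t^3\big)p\varphi+\big(2+2t-t^2+\tfrac{19}2t^3\big)\varphi^2 .
\]
The first coefficient is positive. So is the determinant, which equals
\[
t+t(1-t)\big(15-33t+52t^2+37t^3+\tfrac{41}2t^4\big),
\]
because $33^2<4\cdot15\cdot52$. Hence $I_n^-\ge0$. $\blacksquare$

\subsection{The radial harmonic}\label{s3.3}

Now let $\varphi=\varphi_0$, so that $\varphi|_{t=0}=-1$. Put
\[
\psi=s-\varphi,\qquad \ell=\int_0^1\kappa\psi\,dt,\qquad m=\int_1^\infty\kappa\varphi\,dt=\int_0^1\varphi\,d\tau .
\]
Since $\int_0^\infty\kappa\varphi\,dt=(k*\sigma)(0)\ge0$ and $\int_1^\infty\kappa\,dt=1$, we have
\begin{equation}
m\ge\ell-\tfrac53s,\qquad m\le\|\sigma\|_\kappa. \label{3.5}
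\end{equation}

\begin{lemma}\label{lemO}
$I_0^+\ge-2s^2+(47m-100s)^2/2469$.
\end{lemma}

\textbf{Proof.} Take $R=3-5\tau$ in (\ref{3.4}). The determinant of $F$ is $\tau(1-\tau)(4-23\tau+35\tau^2)\ge0$, so $F$ is a nonnegative form. Its polar form, with one argument equal to the pair $(47-44\tau,\,-13-40\tau)$, is
\[
(47-\tau S')\varphi-Se,\qquad S=193\tau-233\tau^2+140\tau^3 .
\]
For $e=\partial_\tau(\tau\varphi)$ this is $47\varphi-\partial_\tau(\tau S\varphi)$, and its integral is $47m-100s$. When $(\varphi,e)$ is replaced by the pair itself, the integral is $2469$. The Cauchy--Schwarz inequality completes the proof. $\blacksquare$

\begin{lemma}\label{lemI}
For all real numbers $J$ and $K$,
\begin{equation}
I_0^-\ge2J(1+0.95s)+\ell^2-2K\ell+\tfrac23s^2-\tfrac18\Gamma, \label{3.6}
\end{equation}
where $\Gamma=4J^2+16.4s^2+2.2K^2+9.44Js-4.28JK-11.46sK$.
\end{lemma}

\textbf{Proof.} All integrals in this proof are over $t\in(0,1)$. To detect the value of $\varphi$ at $t=0$ we have to keep a second derivative, so we do not use (\ref{3.3}). Let $H=(\kappa p)'-2s=\kappa p'-2(tp+s)$. Integration by parts gives
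\begin{align*}
\int\D_0(\kappa\varphi)\D_0\varphi&=\int\big(\kappa p'^2+6p^2+4\varphi p\big)-2p(1)^2-4sp(1),\\
\int\frac{H^2}\kappa&=\int\Big(\kappa p'^2+2p^2+\frac4\kappa(tp+s)^2\Big)-2p(1)^2-4sp(1).
\end{align*}
Therefore
\[
I_0^-=\int\Big(\frac{3H^2}{8\kappa}+\Big(\frac{4\kappa}t+\frac32\Big)p^2-\frac3{2\kappa}(tp+s)^2+\kappa\varphi^2-\Big(8t-\frac32\Big)\varphi p\Big).
\]
Insert $\varphi=s-\psi$. As $p=-t\psi'$ and $\psi(1)=0$,
\[
\int\big(8t-\tfrac32\big)\psi p=\int\big(8t-\tfrac34\big)\psi^2,\qquad \ell=\int n_2\,p,\qquad n_2=2-\tfrac13t^2 .
\]
We use $\kappa\le2$ in the first term of $I_0^-$ and $2/\kappa\le1+t^2$ in the third. In the resulting coefficient of $p^2$ we further use $1+t^2\le2$. This yields
\begin{equation}
I_0^-\ge\frac23s^2+\int\Big(\frac3{16}H^2+\frac{V_1}tp^2-2s\,n_1p+V_2\psi^2\Big), \label{3.7}
\end{equation}
where
\[
V_1=8+\tfrac32t-4t^2-\tfrac32t^3,\qquad V_2=\tfrac54+8t-t^2,\qquad n_1=\tfrac54+\tfrac{19}4t-\tfrac13t^2+\tfrac34t^3 .
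\]
Observe that
\begin{equation}
(1+t^4)V_1-8=t(1-t^2)\big(\tfrac32(1+t^4)-4t(1-t^2)\big)\ge0, \label{3.8}
\end{equation}
since $4t(1-t^2)$ is at most $3/2$ for $t\le1/2$ and at most $1.54<\frac32\cdot\frac{17}{16}$ for $t\ge1/2$. Also
\[
\int\frac{\kappa^2}{V_2}\le\int\frac{4-3t^2}{5/4+7t}\le\frac47\ln\frac{33}5-\frac4{33}<1,
\]
and hence $\int V_2\psi^2\ge\ell^2$.

Let $b=\frac12(10t-1-\ln(10t))$ for $t<0.1$ and $b=0$ for $t\ge0.1$. Then $\int b=1/40$ and $\int b^2=1/48$. The function $n_0=t^{-1}+\kappa b'$ equals $10+\frac12t-5t^2$ for $t<0.1$ and $t^{-1}$ for $t\ge0.1$. Because $\int p/t=1+s$, an integration by parts shows that
\[
\int(bH+n_0p)=1+0.95s .
\]
Put $\Phi=Jn_0+sn_1-Kn_2$. By (\ref{3.8}),
\[
\frac3{16}H^2\ge2JbH-\frac{16}3J^2b^2,\qquad \frac{V_1}tp^2\ge2\Phi p-\frac18t(1+t^4)\Phi^2 .
\]
These inequalities turn (\ref{3.7}) into (\ref{3.6}), with $\Gamma$ replaced by
\[
\Gamma_0=\tfrac89J^2+\int t(1+t^4)\Phi^2 .
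\]
The integrals here are elementary. With an error below $2\cdot10^{-4}$ in each entry, the matrix of $\Gamma_0$ in the variables $(J,s,-K)$ is the first of the matrices
\[
\begin{pmatrix}3.9423&4.7189&2.1414\\4.7189&16.3730&5.7295\\2.1414&5.7295&2.1963\end{pmatrix},\qquad
\begin{pmatrix}4&4.72&2.14\\4.72&16.4&5.73\\2.14&5.73&2.2\end{pmatrix}.
\]
The second is the matrix of $\Gamma$. Even allowing for the stated errors, the matrix of $\Gamma-\Gamma_0$ has a positive dominant diagonal. Thus $\Gamma_0\le\Gamma$. $\blacksquare$

\begin{proposition}\label{prK}
Conditions (\ref{3.1}) imply $\|\sigma\|_\kappa^2>9/4$.
\end{proposition}

\textbf{Proof.} Suppose that $\|\sigma\|_\kappa^2\le9/4$. Then $m\le3/2$ by (\ref{3.5}), and $I_0\le9/4$ by (\ref{3.2}) and Lemma \ref{lemN}. Lemmas \ref{lemO} and \ref{lemI} give
\begin{equation}
I_0\ge2J(1+0.95s)-\tfrac18\Gamma-\tfrac43s^2+\ell^2-2K\ell+\frac{(47m-100s)^2}{2469}. \label{3.9}
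\end{equation}

If $s\le0$, choose $J=2.5$ and $K=0.8-1.4s$, so that $\Gamma=17.848+24.484s+36.756s^2$. With $B=0.4-2.4s>0$, the first inequality in (\ref{3.5}) yields
\[
\frac{(47m-100s)^2}{2469}\ge2B\Big(\ell-\frac53s-\frac{100}{47}s\Big)-\frac{2469}{2209}B^2 .
\]
Since $\ell^2-2(K-B)\ell\ge-(0.4+s)^2$, we obtain
\[
I_0\ge2.43-0.001|s|+4.8s^2>9/4 .
\]

If $s>0$, choose $J=2.3+1.2s$ and $K=0.5+0.8s$, so that $\Gamma=16.788+29.3788s+21.6192s^2$. Using $\ell^2-2K\ell\ge-K^2$ and $m\le3/2$ in (\ref{3.9}), we get
\[
I_0\ge2.251+2.29s-2.4s^2+4\max\{s-0.71,0\}^2 .
\]
For $s\le0.71$ this is at least $2.251$. For $s\ge0.71$ it equals $4.2674-3.39s+1.6s^2>2.47$. Both cases contradict $I_0\le9/4$. $\blacksquare$

\subsection{The sharp inequality for finite sets}\label{s3.4}

\begin{theorem}\label{thF}
Every finite set $X\subset\R^2$ has $\df(X)\ge0$. Equivalently, for arbitrary points $y^j$ and real numbers $a_j$,
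\begin{equation}
\int_{\R^2}\kappa(|\xi|^2)\Big|\sum_{j=1}^Na_je^{-i\xi\cdot y^j}\Big|^2d\xi\ge\frac{\sqrt{6Z}}N\Big(\sum_{j=1}^Na_j\Big)^2. \label{3.10}
\end{equation}
Moreover, for each $r\in(0,d)$ there is a constant $C_r$ such that $X$ becomes $r$-separated after the deletion of at most $C_r\df(X)$ points.
\end{theorem}

\textbf{Proof.} Assume that $\nu_X$ has a negative weight at some point, which we take as the origin. Let $X'=X\setminus\{0\}$. Subtract from $\delta_0$ its orthogonal projection, in the sense of (\ref{2.3}), onto the measures supported in $X'$, and call the result $\sigma$. Then $k*\sigma=0$ on $X'$ and $(k*\sigma)(0)=\|\sigma\|_\kappa^2>0$. Problem (\ref{2.4}) splits orthogonally:
\[
\nu_X=\nu_{X'}+\frac{\sigma(\R^2)}{\|\sigma\|_\kappa^2}\,\sigma,\qquad M(X)=M(X')+\frac{\sigma(\R^2)^2}{\|\sigma\|_\kappa^2}.
\]
The first formula shows that $\sigma(\R^2)<0$. A positive multiple of $\sigma$ thus satisfies (\ref{3.1}), and Proposition \ref{prK} gives
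\[
M(X)\le M(X')+4/9 .
\]

We repeat this step until we reach a subset $Y$ for which $\nu_Y=\sum a_j\delta_{y^j}$ is nonnegative. Applying (\ref{2.10}) to $\nu_Y$, we find
\begin{equation}
\df(X)\ge\Big(1-\frac{4\gamma}9\Big)\#(X\setminus Y)+\sum_{y^j\in Y}(1-\gamma a_j)^2+4\pi\gamma\sum_{i\ne j}a_ia_jq(y^i-y^j). \label{3.11}
\end{equation}
The first coefficient is positive by (\ref{2.2}), and all terms are nonnegative. Since $M(X)$ is the maximum of $\nu(\R^2)^2/\|\nu\|_\kappa^2$, the inequality $\df\ge0$ is the same as (\ref{3.10}).

Finally, delete the points of $X\setminus Y$, then those with $\gamma a_j<1/2$, and then every remaining point that is at distance less than $r$ from another one. The three terms in (\ref{3.11}) control the sizes of these three groups, because $q$ has a positive minimum on the disc $|y|\le r$. $\blacksquare$

\subsection{The periodic plate}\label{s3.5}

We recall the local form of the circle packing theorem \cite[Ch.~III]{FT}:

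\medskip
\noindent(V) \emph{Each Voronoi cell of an $r$-separated planar set has area at least $\sqrt3r^2/2$. Equality holds only for the regular hexagon with inradius $r/2$ centered at the point of the set.}

\medskip
\noindent As in \cite{FaPe}, uniqueness will follow from separation and the packing theorem.

\begin{theorem}\label{thP}
Let $X$ consist of $N$ points of a flat torus $\mathbb{T}=\R^2/\Pi$. Then
\[
\C_{\mathbb{T}}(X):=\max\Big\{\int_{\mathbb{T}}\big(2w-|\Delta w|^2\big)dy:\ w\in H^2(\mathbb{T}),\ w|_X=0\Big\}\ge\mathbf{c}\,\frac{|\mathbb{T}|^3}{N^2}.
\]
Equality holds if and only if the lift of $X$ to $\R^2$ is a translate of a triangular lattice.
\end{theorem}

\textbf{Proof.} After a dilation $|\mathbb{T}|=\ar N$, and the claim reads $\C_{\mathbb{T}}(X)\ge2|\mathbb{T}|$. The maximizer solves $\Delta^2w=1-\nu$, where $\nu$ is a real measure on $X$ of total mass $|\mathbb{T}|$. Regarding $\nu$ as a measure on one period cell, we have
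\[
\C_{\mathbb{T}}(X)=|\mathbb{T}|^{-1}\sump_{\xi\in\Pi^*}|\xi|^{-4}|\widehat\nu(\xi)|^2 .
\]
Let $X_n$ and $\nu_n$ consist of the copies of $X$ and $\nu$ in a block of $n\times n$ cells. By Fej\'er's theorem,
\[
\lim_{n\to\infty}n^{-2}\|\nu_n\|_\kappa^2=\frac{4\pi}{|\mathbb{T}|}\sum_{\xi\in\Pi^*}\kappa(|\xi|^2)|\widehat\nu(\xi)|^2\le4\pi\big(2|\mathbb{T}|+\C_{\mathbb{T}}(X)\big).
\]
Since $M(X_n)\ge n^4|\mathbb{T}|^2\|\nu_n\|_\kappa^{-2}$, Theorem \ref{thF} gives
\[
0\le\limsup_{n\to\infty}\frac{\df(X_n)}{n^2N}\le1-\frac{4|\mathbb{T}|}{2|\mathbb{T}|+\C_{\mathbb{T}}(X)} .
\]
This is the required inequality.

In the case of equality, $\df(X_n)=o(n^2)$. A pair of points of the lift at distance less than $d$ would produce at least $cn^2$ disjoint congruent pairs in $X_n$, with $c>0$, which contradicts the last assertion of Theorem \ref{thF}. So the lift is $d$-separated. Its Voronoi cells have mean area $\ar$, and by (V) all of them are regular hexagons. Conversely, for a triangular lattice the weights are equal by symmetry, and (\ref{2.1}) gives equality. $\blacksquare$

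\section{Asymptotics of the optimal supports}\label{s4}

From now on $h=h_N\ge0$ is a sequence with $Nh_N^2\to0$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $N\to\infty$ with all auxiliary parameters fixed, unless another limit is indicated.

\subsection{Test functions on a cell}\label{s4.1}

Let $Q_L=(0,L)^2$ and $\mathcal{J}(U)=\int(2U-|\Delta U|^2)dy$.

\begin{lemma}\label{lemC}
For every $\delta\in(0,1)$ there are $L\ge1/\delta$, $r_0>0$ and a finite family $\mathcal{U}\subset C_c^\infty(Q_L)$ with the following property. For each finite $X\subset Q_L$, some $U\in\mathcal{U}$ vanishes in the $r_0$-neighborhood of $X\cup\partial Q_L$ and satisfies
\begin{equation}
\mathcal{J}(U)\ge(6-\delta)L^2-4\ar\,\#X+2\ar\,\df(X). \label{4.1}
\end{equation}
\end{lemma}

\textbf{Proof.} If $\#X\ge3L^2/\ar$, then $U=0$ will do, because $\df(X)\le\#X$. Let $X\subset\overline{Q_L}$ have fewer points. Since $64\pi M(X)=4\ar(\#X-\df(X))$ and $\df(X)\ge0$, it is enough to achieve
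\begin{equation}
\mathcal{J}(U)>(6-\delta)L^2-64\pi M(X). \label{4.2}
\end{equation}

The function $W=k*\nu_X$ equals $1$ on $X$. Let $\mathcal{B}$ be the Fourier multiplier with symbol $\kappa(|\xi|^2)^{-1}-|\xi|^4$. This symbol is nonnegative, Lipschitz and compactly supported, and it equals $1/2$ at the origin. Plancherel's theorem gives
\[
\|\Delta W\|^2+(\mathcal{B}W,W)=4\pi M(X)\le L^2 .
\]
As $1/\kappa\ge1/2$, the $H^2$-norm of $W$ is $O(L)$. In this proof $O(\cdot)$ refers to $L\to\infty$ and is uniform in $X$.

Fix $\chi\in C_c^\infty(Q_1)$ with $0\le\chi\le1$ and $\int(8\chi-2\chi^2)dy>6-\delta/2$. Put $\chi_L=\chi(\cdot/L)$ and $U=4\chi_L(1-W)$. Then $\|\Delta U\|\le4\|\Delta W\|+O(1)$ and $\|\mathcal{B}\chi_L-\chi_L/2\|=O(1)$. Expanding $(\mathcal{B}(2W-\chi_L),2W-\chi_L)\ge0$, we get
\[
8(W,\chi_L)\le16(\mathcal{B}W,W)+2\|\chi_L\|^2+O(L).
\]
Consequently,
\[
\mathcal{J}(U)\ge L^2\int(8\chi-2\chi^2)dy-64\pi M(X)-O(L).
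\]
We fix $L\geq1/\delta$ so large that (\ref{4.2}) follows for all these $X$.

The function $U$ belongs to $H_0^2(Q_L)$ and vanishes on $X$. Such functions can be approximated by elements of $C_c^\infty(Q_L\setminus X)$, since a distribution in $H^{-2}(Q_L)$ supported by finitely many points is a combination of Dirac masses. We may thus take $U\in C_c^\infty(Q_L\setminus X)$. By (\ref{2.4}), $M$ is a lower semicontinuous function of the tuple $(y^1,\dots,y^n)$, repetitions being allowed. Hence the same $U$ serves all nearby tuples. Compactness of $\overline{Q_L}^{\,n}$ for each $n<3L^2/\ar$ now provides $\mathcal{U}$ and $r_0$. $\blacksquare$

\subsection{The lower bound}\label{s4.2}

Fix $\delta$ and take $L$ from Lemma \ref{lemC}. Choose a compact subset of $\{y\in\omega:g(y)\ne0\}$ that carries at least $1-\delta$ of the measure $\varrho\,dy$. Consider the squares of a grid with step $N^{-1/4}$ that meet this subset. For large $N$ they lie in $\omega$, and $|g|$ is bounded away from zero on them. Fill each square, up to a relative area $o(1)$, with disjoint open square cells of side $L\epsilon$, where $\epsilon=(\ar N\varrho)^{-1/2}$ is evaluated at the center of the square.

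Denote all the cells by $Q^i=o^i+\epsilon_iQ_L$, $i=1,\dots,n_c$, and let $g_i$, $\varrho_i$ be the corresponding central values. Then
\begin{equation}
g_i^2\epsilon_i^6=\frac{\G^3}{(\ar N)^3},\qquad \varrho_i|Q^i|=\frac{L^2}{\ar N},\qquad 1-\delta-o(1)\le\frac{n_cL^2}{\ar N}\le1+o(1). \label{4.3}
\end{equation}
For $X\subset\omega$ with $\#X\le N$ we set $X_i=\epsilon_i^{-1}((X\cap Q^i)-o^i)$ and $N'=N-\sum_i\#X_i\ge0$.

\begin{proposition}\label{prL}
Uniformly with respect to such sets $X$,
\begin{equation}
\C_h(X)\ge\frac{\mathbf{c}\,\G^3}{\mathbf{D}N^2}\Big(1-4\delta-o(1)+\frac1N\Big(N'+\sum_i\df(X_i)\Big)\Big). \label{4.4}
\end{equation}
\end{proposition}

\textbf{Proof.} Let $U_i\in\mathcal{U}$ correspond to $X_i$, and put
\[
w(y)=\mathbf{D}^{-1}\sum_ig_i\epsilon_i^4\,U_i\big(\epsilon_i^{-1}(y-o^i)\big).
\]
Since $\mathcal{U}$ is finite, $|\nabla^jw|=O(N^{-2+j/2})$ for $j\le3$. By the uniform continuity of $g$ and (\ref{4.3}),
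\[
\int_\omega\big(2gw-\mathbf{D}|\Delta w|^2\big)dy=\frac{\G^3}{\mathbf{D}(\ar N)^3}\sum_i\mathcal{J}(U_i)+o(N^{-2}).
\]
From (\ref{4.1}) and (\ref{4.3}) we get
\[
\sum_i\mathcal{J}(U_i)\ge\big(2-7\delta-o(1)\big)\ar N+4\ar N'+2\ar\sum_i\df(X_i).
\]
As $\mathbf{c}=2/\ar^2$, this proves (\ref{4.4}) for $h=0$.

For $h>0$ we test (\ref{1.4}) with the usual Kirchhoff field, cf. \cite{BCN2},
\[
(v_1,v_2)=-h^{-3/2}z\nabla w,\qquad v_3=h^{-3/2}\Big(w+\frac{\lambda z^2}{2(\lambda+2\mu)}\Delta w\Big).
\]
It is admissible for large $N$, because $w$ vanishes within the distance $r_0\min_i\epsilon_i\gg h$ of $X$. Direct integration gives
\[
\E(v)=\mathbf{D}\|\Delta w\|^2+O(h^2\|\nabla^3w\|^2),\qquad h^{1/2}\int_{\Omega_h}gv_3\,dx=\int_\omega gw\,dy+O(h^2\|\Delta w\|).
\]
Both remainders are $O(h^2/N)=o(N^{-2})$. $\blacksquare$

\subsection{The upper bound}\label{s4.3}

Let $L_2^{(2)}$ be the space of functions $w\in H^2_{\rm loc}(\R^2)$ with $\|\nabla^2w\|<\infty$. Recall that $\|\nabla^2w\|=\|\Delta w\|$ in this space. We write $|w|_X^2=\sum_{y\in X}|w(y)|^2$. The next lemma is a piecewise version of Sobolev's lattice formulas.

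\begin{lemma}\label{lemU}
Let $\delta\in(0,1/6)$. For large $N$ there is a set $X\subset\omega$ with $\#X\le N$, which is a union of two $c_\delta N^{-1/2}$-separated sets, $c_\delta>0$, and satisfies
\begin{equation}
\Big|\int_\omega gw\,dy\Big|\le(1+C\delta)\frac{(\mathbf{c}\,\G^3)^{1/2}}N\|\Delta w\|+C_\delta N^{-1/2}|w|_X,\qquad w\in L_2^{(2)}. \label{4.5}
\end{equation}
The constant $C$ depends only on $\omega$ and $g$.
\end{lemma}

\textbf{Proof.} Choose finitely many disjoint open squares $P\subset\omega$, numbers $g_P\ne0$ and functions $\chi_P\in C_c^\infty(P)$ with $0\le\chi_P\le1$, so that
\[
\Big\|g-\sum_Pg_P\chi_P;L^2(\omega)\Big\|\le\delta^2,\qquad\sum_P|g_P|^{2/3}|P|\le(1+\delta)\G .
\]
The first part of $X$ is the union of the sets $\epsilon_P\Lambda\cap\operatorname{supp}\chi_P$, where $\epsilon_P^{-2}=(1-3\delta)\ar N|g_P|^{2/3}/\G$. The second part is $l\mathbb{Z}^2\cap\omega$, where $l^2=|\omega|/(\delta N)$. Together they have at most $(1-\delta)N+o(N)$ points.

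Since $\omega$ is Lipschitz, each of its points is within a distance $Cl$ of a square of the grid $l\mathbb{Z}^2$ whose vertices belong to $\omega$. Poincar\'e's inequality on discs of radius comparable to $l$ therefore gives
\begin{equation}
\|w;L^2(\omega)\|+l\|\nabla w;L^2(\omega)\|\le C\big(l^2\|\Delta w\|+l|w|_X\big). \label{4.6}
\end{equation}
Thus replacing $g$ by $\sum g_P\chi_P$ changes the integral in (\ref{4.5}) by at most $C\delta N^{-1}\|\Delta w\|+C_\delta N^{-1/2}|w|_X$.

Let $\Psi$ be the $\Lambda$-periodic solution of $\Delta\Psi=1-\ar\sum_{y\in\Lambda}\delta_y$ with zero mean. By (\ref{2.1}), the mean of $\Psi^2$ is $2$. We have
\[
\int\chi_Pw\,dy=\epsilon_P^2\int\Psi(y/\epsilon_P)\Delta(\chi_Pw)\,dy+\ar\epsilon_P^2\sum_{y\in\epsilon_P\Lambda}(\chi_Pw)(y).
\]
The last sum, with its coefficient, is at most $C_\delta N^{-1/2}|w|_X$. By (\ref{4.6}), the terms containing derivatives of $\chi_P$ are at most $C_\delta(N^{-3/2}\|\Delta w\|+N^{-1}|w|_X)$. Multiply the remaining terms by $g_P$ and add them. The Cauchy--Schwarz inequality bounds the result by
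\[
\Big((2+o(1))\sum_Pg_P^2\epsilon_P^4|P|\Big)^{1/2}\|\Delta w\|\le\frac{(1+\delta+o(1))^{1/2}}{1-3\delta}\,\frac{(\mathbf{c}\,\G^3)^{1/2}}N\|\Delta w\| .
\]
This proves (\ref{4.5}). $\blacksquare$

\begin{proposition}\label{prU}
The sets of Lemma \ref{lemU} satisfy $\limsup N^2\C_h(X)\le(1+C\delta)^2\mathbf{c}\,\G^3/\mathbf{D}$.
\end{proposition}

\textbf{Proof.} For $h=0$ this is immediate from (\ref{4.5}). Let $h>0$, let $v$ be admissible in (\ref{1.4}), and extend $v$ by zero to the layer $\R^2\times(-h/2,h/2)$. We use the moments familiar from the Reissner--Mindlin theory,
\[
\widetilde v=\frac3{2h}\int\Big(1-\frac{4z^2}{h^2}\Big)v_3\,dz,\qquad \beta=-\frac{12}{h^3}\int z\,(v_1,v_2)\,dz .
\]
The components of $\nabla\widetilde v-\beta$ are the averages of $2\varepsilon_{i3}(v)$ with the same weight as in $\widetilde v$. Hence $\|\nabla\widetilde v-\beta\|^2\le Ch^{-1}\E(v)$. Next, minimize the energy density with respect to $\varepsilon_{33}$, and project the in-plane strains onto the function $z$. This gives
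\[
\E(v)\ge\frac{h^3}{12}\big(2\mu\|\varepsilon(\beta)\|^2+\lambda'\|\operatorname{div}\beta\|^2\big)\ge\mathbf{D}h^3\|\operatorname{div}\beta\|^2,
\]
where we used $\|\varepsilon(\beta)\|^2=\|\operatorname{div}\beta\|^2+\frac12\|\operatorname{curl}\beta\|^2$.

Fix $T\geq1$, let $\phi$ be a standard radial mollifier of radius $Th$, and set $w=h^{3/2}\phi*\widetilde v$. The two preceding estimates yield
\begin{equation}
\|\Delta w\|\le\big(\mathbf{D}^{-1/2}+C/T\big)\E(v)^{1/2}. \label{4.7}
\end{equation}
We claim that, in addition,
\begin{equation}
\Big\|w-h^{1/2}\int v_3\,dz\Big\|\le C_Th^2\E(v)^{1/2},\qquad |w|_X\le C_Th\,\E(v)^{1/2}. \label{4.8}
\end{equation}

Consider a cylinder $\Sigma$ of the layer with radius $(T+1+\operatorname{diam}\theta)h$. By Korn's inequality and scaling, $v$ differs from a rigid motion by at most $C_Th\|\varepsilon(v);L^2(\Sigma)\|$ in $L^2(\Sigma)$. The function $w-h^{1/2}\int v_3\,dz$ depends linearly on $v$ and vanishes for rigid motions. Its $L^2$-norm on the concentric disc of radius $h$ is at most $Ch\|v;L^2(\Sigma)\|$. Summation over a covering by such discs proves the first estimate in (\ref{4.8}).

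If the axis of $\Sigma$ passes through $y^j\in X$, then $v=0$ on $(y^j+h\theta)\times\{-h/2\}$, and Korn's inequality holds without subtracting a rigid motion. Thus
\[
|w(y^j)|\le C\|v;L^2(\Sigma)\|\le C_Th\|\varepsilon(v);L^2(\Sigma)\| .
\]
For large $N$ no point belongs to more than two of these cylinders, and the second estimate follows.

Combining (\ref{4.5}), (\ref{4.7}) and (\ref{4.8}), we obtain
\[
\Big|h^{1/2}\int_{\Omega_h}gv_3\,dx\Big|\le\Big((1+C\delta)\frac{(\mathbf{c}\,\G^3)^{1/2}}N\Big(\mathbf{D}^{-1/2}+\frac CT\Big)+C_{\delta,T}\big(h^2+hN^{-1/2}\big)\Big)\E(v)^{1/2}.
\]
The square of the coefficient on the right bounds $\C_h(X)$. Since $h^2+hN^{-1/2}=o(N^{-1})$, it remains to let $N\to\infty$ and then $T\to\infty$. $\blacksquare$

\subsection{Theorems on optimal supports}\label{s4.4}

\begin{theorem}\label{thA}
Let $h_N\ge0$ and $Nh_N^2\to0$. Then
\[
\lim_{N\to\infty}N^2\inf_{X\subset\omega,\ \#X\le N}\C_{h_N}(X)=\frac{3Z}{64\pi^4\,\mathbf{D}}\Big(\int_\omega|g|^{2/3}dy\Big)^3 .
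\]
\end{theorem}

\textbf{Proof.} The deficits in (\ref{4.4}) are nonnegative by Theorem \ref{thF}. Let $\delta\to0$ in Propositions \ref{prL} and \ref{prU}. $\blacksquare$

\medskip
We call sets $X^N\subset\omega$ with $\#X^N\le N$ \emph{almost optimal} if $N^2\C_{h_N}(X^N)$ tends to this limit. Let $R>0$ and $0<\eta<d/4$. A set $Y\ni0$ is called \emph{$(R,\eta)$-triangular} if, for some rotated copy $\Lambda'$ of $\Lambda$, the following holds in the disc $|y|\le R$. Each point of $Y$ in the disc is within $\eta$ of $\Lambda'$, and each point of $\Lambda'$ in the disc is within $\eta$ of exactly one point of $Y$.

\begin{theorem}\label{thB}
Let the sets $X^N$ be almost optimal. Then $N^{-1}\sum_{y\in X^N}\delta_y$ converges weakly to $\varrho\,dy$, see (\ref{1.6}). Moreover, for any fixed $R$ and $\eta$, the set
\[
(\ar N\varrho(y))^{1/2}(X^N-y)
\]
is $(R,\eta)$-triangular for all but $o(N)$ points $y\in X^N$.
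\end{theorem}

\textbf{Proof.} We first claim that there are $\zeta\in(0,d/4)$ and $R'>R+2d$ with the following property. If $Y\ni0$ is $(d-\zeta)$-separated, and the Voronoi cells of its points in the disc $|y|\le R'$ have area at most $\ar+\zeta$, then $Y$ is $(R+d,\eta/2)$-triangular. Indeed, these cells are convex and contain discs of a fixed radius, so their diameters are uniformly bounded. A sequence of counterexamples with $\zeta\to0$ and $R'\to\infty$ would have a subsequence converging locally to a $d$-separated set whose cells all have area at most $\ar$. By (V), that set is a rotated copy of $\Lambda$, which is a contradiction.

Fix $r\in(d-\zeta,d)$ and $\delta$, and apply the construction of Section \ref{s4.2} to $X^N$. For large $N$, (\ref{4.4}) gives
\[
N'+\sum_i\df(X_i)\le5\delta N .
\]
Theorem \ref{thF} then provides $r$-separated sets $Y_i\subset X_i$ with $\sum_i\#Y_i\ge(1-C_r\delta)N$, where the value of $C_r$ may change from line to line.

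Continue each $Y_i$ periodically, with period $L+d$ in both directions. The continued set is still $r$-separated, and by (V) its Voronoi cells have area at least $\ar r^2/d^2$. Together with (\ref{4.3}) and $L\ge1/\delta$, this gives
\[
\#Y_i\le(1+d\delta)^2(d/r)^2N\varrho_i|Q^i| .
\]
Thus any weak limit of the measures in the theorem has mass at least $1-C_r\delta$. It is also bounded by $(1+d\delta)^2(d/r)^2\varrho\,dy$ plus a measure of mass at most $C_r\delta$. Letting $\delta\to0$ and then $r\to d$ proves the first assertion.

The Voronoi cells of the points of all the $Y_i$ have total area $n_c(L+d)^2\le(1+C\delta)\ar N$. Hence at most
\[
\zeta^{-1}\ar\big(1-r^2/d^2+C_r\delta\big)N
\]
of them have area greater than $\ar+\zeta$. Discard every point of $Y_i$ that is within $R'$ of the center of such a cell, of a point of $X_i\setminus Y_i$, or of $\partial Q_L$. By separation and $n_cL\le C\delta N$, the number of discarded points is at most
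\[
C(R',\zeta)\big(1-r^2/d^2+C_r\delta\big)N .
\]
At each remaining point the claim applies, and within the distance $R'$ the continued set $Y_i$ coincides with the rescaled set $X^N$. Since $\varrho/\varrho_i\to1$ uniformly on the cells, such a point has the required property for large $N$. Again we let $\delta\to0$ and then $r\to d$. $\blacksquare$

\subsection{Cubature formulas with free nodes and weights}\label{s4.5}

The least possible error of an $N$-point formula in $L_2^{(2)}$ is
\[
\mathsf{e}_N=\inf_{y^j\in\omega,\ a_j\in\R}\ \sup_{\|\nabla^2w\|\le1}\Big|\int_\omega gw\,dy-\sum_{j=1}^Na_jw(y^j)\Big| .
\]

\begin{corollary}\label{corS}
We have $N\mathsf{e}_N\to(\mathbf{c}\,\G^3)^{1/2}$. In particular, for $g=1$,
\[
\mathsf{e}_N=\Big(\frac{\sqrt{3Z}}{8\pi^2}+o(1)\Big)\frac{|\omega|^{3/2}}N .
\]
The nodes of any asymptotically optimal sequence of formulas satisfy the conclusions of Theorem \ref{thB}.
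\end{corollary}

\textbf{Proof.} Restricting the supremum to functions in $H_0^2(\omega)$ that vanish at the nodes $X$, we see that the squared error of any formula is at least $\mathbf{D}\,\C_0(X)$. Theorem \ref{thA} gives the lower bound.

For the upper bound take $X$ from Lemma \ref{lemU}. On the subspace $\{w:w|_X=0\}$, the functional $\int_\omega gw\,dy$ is bounded by the first term on the right of (\ref{4.5}). By the Hahn--Banach theorem it has an extension to $L_2^{(2)}$ with the same bound. This extension differs from $\int_\omega gw\,dy$ by a linear combination of the values of $w$ on $X$, so it is the error functional of a cubature formula. Finally, the nodes of asymptotically optimal formulas are almost optimal for $\C_0$, by the first sentence of the proof. $\blacksquare$

\subsection{Concluding remarks}\label{s4.6}

Theorem \ref{thB} amounts to a design rule. Near a point $y$ the supports should stand at the vertices of equilateral triangles with side $(2/(\sqrt3N\varrho(y)))^{1/2}$. For a periodic plate under uniform load, a square array of the same density has a compliance larger by about $4.2\%$.

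The shape of $\theta$ does not enter (\ref{1.3}). In the model of \cite{BCN2} it acts through the elastic capacity matrix and gives corrections in inverse powers of $|\ln h|$. For many supports one expects $|\ln(h\sqrt N)|$ to take over this role. We have not determined such corrections, nor the rate of convergence in Theorem \ref{thA}.

Isotropy was used through the bending operator $\mathbf{D}\Delta^2$. If the bending symbol of an anisotropic Kirchhoff plate is the square of a positive quadratic form, a linear change of variables reduces the problem to (\ref{1.5}), and the optimal pattern is the corresponding linear image of the triangular lattice. Our method does not cover general anisotropy, because the functions of Proposition \ref{prOA} are radial.

\end{document}
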